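# Absolute Higgs Boson Couplings from Elastic Scattering at a $\mu^+\mu^-$ Collider

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the luminosity that a $\mu^+\mu^-$ Higgs factory needs to fix the Higgs couplings from its own data, when all partial widths are free and unseen decays are allowed. Only the channel $\mu^+\mu^-\to\mu^+\mu^-$ can then set the scale of the couplings. In this channel Higgs exchange interferes with $t$-channel $\gamma$ and $Z$ exchange, without mass suppression and without beam polarization. The interference is a dispersion integral of the total Higgs cross section, unseen decays included. For a beam resolution of $0.003\%$ and $20~fb^{-1}$, it gives the scale of the couplings with a statistical error of $13\%$. This takes about 150 times less luminosity than an ideal count of $H\to\mu^+\mu^-$ events, and is within a factor 1.5 of the minimum for any analysis of the unpolarized angular distribution. We also give a scan which measures the total width with 1.65 times less luminosity than a uniform eleven-point scan.

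## 1 Introduction

A muon collider ($\mu C$) tuned to the Higgs mass observes the Higgs boson as an $s$-channel resonance [1]. Gounaris and Renard [2] computed the luminosity at which such a machine becomes sensitive to each $dim=6$ operator affecting the Higgs couplings. They varied one operator at a time and obtained $B(H\to\mu^+\mu^-)$ from the sum of the rates in all channels, which presupposes that every decay is seen.

Later studies included the known Higgs mass and initial state radiation (ISR) [3, 4]. The most complete is that of de Blas, Gu and Liu [5], with global fits for 5 and $20~fb^{-1}$; see also [6, 7]. The resonance gives the total width and the products $\Gamma(H\to\mu\mu)\Gamma(H\to F)$. To separate the two factors, one has had to exclude unseen decays, use another experiment, or count the very rare $\mu\mu\to H\to\mu\mu$ events above the Bhabha background.

Our purpose is to remove both restrictions of [2], using only $\mu C$ data and a luminosity in the range considered in [5]. We do so through the interference of the Higgs and Bhabha amplitudes.

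Interference of this kind is known for the $J/\psi$ [8], where KEDR fitted its size as a parameter $\Gamma_{ee}$ [9]. For scalar particles it enters studies of Bhabha scattering with sneutrinos [10] and new singlets [11]. A different interference was proposed to lift the coupling–width degeneracy at the LHC [12]. To our knowledge, the elastic interference has not been used at the Higgs resonance. What we add is this application, its accuracy, and the best running strategy for it.

Section 2 identifies the combination of operators that the usual rates leave free, and gives the best accuracy that event counting could reach on it. Section 3 presents the interference measurement and the required luminosities, and Section 4 the conclusions. The derivations are in Appendix A. All our numbers are direct evaluations of the formulae given there; no simulation was used.

## 2 The $dim=6$ operators in the presence of unseen decays

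We write $\Gamma_\mu=\Gamma(H\to\mu^+\mu^-)$ and $B_\mu=\Gamma_\mu/\Gamma_H$. The other observed channels have widths $\Gamma_F$, and the invisible or unidentified ones have total width $\Gamma_u$. The operators of [2] affect the resonant rates through these widths. We leave all the widths free, which covers any combination of the operators.

With $x=\sqrt s-m_H$, the resonance is described by one complex function,

$$
A(x)+iD(x)=\left\langle\frac{\Gamma_H/2}{\Gamma_H/2-i\hat x}\right\rangle . \tag{1}
$$

The average is over the actual detuning $\hat x$, after beam spread and ISR. The total and partial Higgs cross sections are

$$
\sigma_H(x)=\frac{4\pi}{s}B_\mu A(x),\qquad
\sigma_F(x)=\frac{4\pi}{s}\frac{\Gamma_\mu\Gamma_F}{\Gamma_H^2}A(x). \tag{2}
$$

We take $m_H=125$ GeV, $\Gamma_H=4.07$ MeV and $B_\mu=2.18\times10^{-4}$. The beams are unpolarized, with a Gaussian spread $\Delta=2.65$ MeV in $\sqrt s$. This is the $0.003\%$ resolution of [4, 5]. The resulting line shape is given in Table 1. It yields $\sigma_H(0)=21.7$ pb, in agreement with the 22 pb of [4].

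**Table 1: The line shape at $x=1.62\,k$ MeV.** The derivatives $p=\partial\ln(A/\Gamma_H)/\partial\ln\Gamma_H$ and $q=\partial\ln A/\partial k$ are needed for the total width.

| $k$ | $A$ | $D$ | $p$ | $q$ |
|---|---|---|---|---|
| −6 | 0.0300 | −0.1256 | 0.812 | 0.399 |
| −5 | 0.0465 | −0.1474 | 0.646 | 0.479 |
| −4 | 0.0774 | −0.1719 | 0.385 | 0.528 |
| −3 | 0.1303 | −0.1897 | 0.082 | 0.501 |
| −2 | 0.2048 | −0.1810 | −0.182 | 0.391 |
| −1 | 0.2796 | −0.1264 | −0.355 | 0.224 |
| 0 | 0.3181 | −0.0306 | −0.420 | 0.032 |
| 1 | 0.2985 | 0.0707 | −0.376 | −0.156 |
| 2 | 0.2356 | 0.1386 | −0.237 | −0.310 |
| 3 | 0.1641 | 0.1614 | −0.032 | −0.400 |
| 4 | 0.1087 | 0.1540 | 0.179 | −0.410 |
| 5 | 0.0738 | 0.1358 | 0.327 | −0.359 |
| 6 | 0.0534 | 0.1176 | 0.394 | −0.289 |

Starting from the Standard Model (SM), consider the transformation

$$
\Gamma_\mu\to\lambda\Gamma_\mu,\qquad \Gamma_F\to\Gamma_F/\lambda,\qquad \Gamma_H\ \text{fixed}. \tag{3}
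$$

For $\lambda\geq1$ the remaining width goes into unseen decays, with branching ratio $B_u=1-1/\lambda$ up to terms of order $\lambda B_\mu$.

Two of the operators of [2] generate this change of the couplings. The operator ${\cal O}_{\Phi2}=4\partial_\mu(\Phi^\dagger\Phi)\partial^\mu(\Phi^\dagger\Phi)$, with coefficient $\bar f_{\Phi2}/v^2$, divides every standard width by $\lambda=1+8\bar f_{\Phi2}$. The operator ${\cal O}_{\mu1}=(\Phi^\dagger\Phi)(\bar l_L\Phi)\mu_R+h.c.$ then readjusts $\Gamma_\mu$ alone.

Under (3) the production vertex is multiplied by $\sqrt\lambda$, the decay vertex is divided by $\sqrt\lambda$, and the propagator is unchanged. Each amplitude $\mu\mu\to H\to F$ is therefore invariant, and so is its interference with any background. No amount of luminosity in these channels constrains $\lambda$. The exception is the elastic channel, where the muon coupling appears at both vertices.

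### 2.1 Constraints obtainable without the interference

We express accuracies through the Fisher information $I$ at the SM point, so that $\delta\lambda=I^{-1/2}$. The common relative error on the couplings is $\delta\lambda/2$. We accept scattering angles $10^\circ<\theta<170^\circ$ with unit efficiency, and write the Bhabha cross section as

$$
\frac{d\sigma_0}{d\tau}=\frac{\pi\alpha^2}{s}Q(\tau),\qquad \tau=\frac{1-\cos\theta}{2}, \tag{4}
$$

with $\alpha=1/128$ and $Q$ given in (A.2).

The usual treatment of such a resonance, used for instance for sneutrinos in [13], adds a Breit–Wigner peak to this background. Here the peak is $4\pi\lambda^2B_\mu^2A/s$, or 4.7 fb in the SM. To obtain a benchmark independent of selection cuts, we grant this method an exactly known background and optimal angular weights. For an integrated luminosity $L$,

$$
I_{\rm count}=L\,\frac{64\pi B_\mu^4}{\alpha^2 s}\,\langle A^2\rangle\int\frac{d\tau}{Q}\ \leq\ (0.0045~fb)\,L . \tag{5}
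$$

From here on, brackets denote the average over the run, weighted by luminosity. The bound uses $A\leq0.319$. At $20~fb^{-1}$ it gives $\delta\lambda\geq3.3$.

Other machines can also fix $\lambda$. The LHC ratio $B(\mu\mu)/B(ZZ^*)$ scales as $\lambda^2$. Inclusive rates at an $e^+e^-$ collider or a multi-TeV $\mu C$ [14] give an absolute coupling. These determinations are expected to be more precise than ours, which concerns the resonant collider on its own.

## 3 Higgs effects in elastic scattering

A scalar is produced by a $\mu^+$ and a $\mu^-$ of equal helicities, while annihilation through gauge bosons requires opposite helicities. This is why Higgs–continuum interference is normally negligible for unpolarized beams. Exchange in the $t$ channel, however, preserves each helicity separately, and so it also scatters equal-helicity pairs. Its amplitude for these pairs is $8\pi\alpha G_0$, where

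$$
G_0(\tau)=\frac1\tau+\frac{g_Lg_R}{\tau+M_Z^2/s} \tag{6}
$$

and $g_{L,R}$ are the $Z$ couplings of the muon in units of $e$. At $\theta=90^\circ$ these pairs account for $96\%$ of the Bhabha rate.

Adding the Higgs amplitude gives (Sections A.1 and A.2)

$$
\frac{d\sigma}{d\tau}=\frac{\pi}{s}\Big[\alpha^2Q(\tau)-4\alpha B_\mu G_0(\tau)D(x)+4B_\mu^2A(x)\Big]. \tag{7}
$$

The second term raises the rate below the resonance and lowers it above. Between $x=-4.86$ and $+4.86$ MeV, the rate falls by $1.1\%$ at $\tau=0.5$ and by $2.1\%$ at $\tau=0.9$. At the same angles, the Breit–Wigner term reaches only $0.017\%$ and $0.06\%$ of the rate.

Since $D$ is the Hilbert transform of $A$, the interference can be written as

$$
\frac{d\sigma_{\rm int}}{d\tau}(x)=-\frac{\alpha\,G_0(\tau)}{\pi}\ {\rm P}\!\!\int dx'\,\frac{\sigma_H(x')}{x-x'} . \tag{8}
$$

This holds for any beam spectrum whose shape is the same at all settings, and for any CP phase of the muon coupling. Elastic scattering thus measures the total cross section $\sigma_H$ required in [2], whether or not the decays are seen.

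We now compute the accuracy. We leave free the luminosity at each energy, and also the product of efficiency and continuum cross section in each angular bin. The measurement then rests only on the change of the angular distribution with energy. We find (Sections A.3 and A.4)

$$
I_{\rm int}=L\,\frac{16\pi B_\mu^2}{s}\,J\ {\rm Var}(D)=(22.5~fb)\,L\ {\rm Var}(D), \tag{9}
$$

where ${\rm Var}(D)=\langle D^2\rangle-\langle D\rangle^2$ and

$$
J=\int\frac{G_0^2}{Q}\,d\tau-\frac{\left(\int G_0\,d\tau\right)^2}{\int Q\,d\tau}=0.379 . \tag{10}
$$

The best scan follows directly. The variance of $D$ cannot exceed its mean square distance from the midpoint of its range, so

$$
{\rm Var}(D)\leq\tfrac14\,(D_{\max}-D_{\min})^2 . \tag{11}
$$

Equality holds when half of the luminosity is taken at each extremum. Interpolation in Table 1 gives $D_{\min}=-0.191$ and $D_{\max}=0.162$. The two energies $x=\pm4.86$ MeV give ${\rm Var}(D)=0.0308$, about $1\%$ below the bound. Hence

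$$
\boxed{\ \frac{\delta\Gamma_\mu}{\Gamma_\mu}=\delta\lambda=\frac{1.20}{\sqrt{L/fb^{-1}}}\ } \tag{12}
$$

Table 2 compares this with event counting. The uniform scan has eleven equal steps within $\pm8.1$ MeV ($|k|\leq5$), modelled on [5]. The three-energy scan is defined in Section 3.1. For these two scans Table 1 gives ${\rm Var}(D)=0.0206$ and $0.0146$.

**Table 2: Accuracy on $\lambda$, and luminosity required for a $10\%$ error on the scale of the couplings.**

| Method | Run | $I/L$ ($fb$) | $\delta\lambda$ at $20~fb^{-1}$ | Required $L$ ($fb^{-1}$) |
|---|---|---|---|---|
| Ideal counting | uniform scan | 0.0018 | 5.3 | 14000 |
| Ideal counting | on the peak | 0.0045 | 3.3 | 5500 |
| Interference | three energies | 0.33 | 0.39 | 76 |
| Interference | uniform scan | 0.46 | 0.33 | 54 |
| Interference | $x=\pm4.86$ MeV | 0.69 | 0.27 | 36 |

We add several comments on these results.

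*Size of the gain.* The best interference measurement needs about 150 times less luminosity than the best count. On the uniform scan the factor is 260, with no change of the run plan. These factors are unaffected by a common detection efficiency. For excluding a finite departure from $\lambda=1$, they are multiplied by $4/(1+\lambda)^2$, since the counted signal is quadratic in $\lambda$.

*Limits on new physics.* If the SM holds, $20~fb^{-1}$ at the two energies gives the expected one-sided $95\%$ limit $\lambda<1.44$. This means $B_u<0.31$, whatever the unseen decays are. Along the direction (3) it also means $\bar f_{\Phi2}<0.055$. Ideal counting would need about $2000~fb^{-1}$ for the same limit. The interference itself would be seen at about $3.7$ standard deviations.

*Room for improvement.* Suppose that the luminosity, the efficiency and the continuum were known exactly, and that both Higgs terms of (7) were used. Every scan would still have $I\leq(1.05~fb)L$, by (A.11). No analysis of the distribution (7) within our acceptance can therefore lower the luminosity in the last row of Table 2 by more than a factor 1.5.

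*Mass and width.* These are supplied by the $b\bar b$ and $WW^*$ channels. For the two-energy run, an initial $1~fb^{-1}$ of the scan of Section 3.1 is enough. It gives $\Gamma_H$ to $5\%$ and $m_H$ to 0.15 MeV, which adds less than $0.03$ in quadrature to $\delta\lambda$ (Section A.5).

*Approximations.* The errors are statistical. We use the Born continuum with exponentiated soft ISR, and omit beam-induced backgrounds. Hard radiative corrections depend on the cuts; we expect them to be of order $10\%$, and they would have to be included in a real analysis. The angular dependence of the efficiency need not be known, but it must be the same at the different energies to a few parts in $10^4$.

### 3.1 The luminosity needed for the total width

If unseen decays are excluded, ${\cal O}_{\Phi2}$ is tested through $\Gamma_H$ [2]. Table 1 also allows us to reduce the luminosity for this test. Scans with three energies go back to [1, 15]. Here we choose their positions and weights with ISR included, and bound what any other choice can give.

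We use the peak signals and backgrounds of [4]: 12 and 20 pb for $b\bar b$, and 4.6 and 0.051 pb for $WW^*$. The mass and both signal normalizations are free. The backgrounds and relative luminosities are taken as known.

We put $36\%$, $28\%$ and $36\%$ of the luminosity at $x=-8.1$, $0$ and $+8.1$ MeV. The information $I_\Gamma$ on $\ln\Gamma_H$ is given in Table 3.

**Table 3: Accuracy on $\Gamma_H$ from $b\bar b$ and $WW^*$, with identical inputs for both scans.**

| Run | $I_\Gamma/L$ (pb) | $\delta\Gamma_H/\Gamma_H$ at $20~fb^{-1}$ | $L$ for $1\%$ ($fb^{-1}$) |
|---|---|---|---|
| uniform scan | 0.261 | $1.39\%$ | 38 |
| three energies | 0.430 | $1.08\%$ | 23 |

The required luminosity falls by a factor 1.65. No distribution of luminosity over the thirteen energies of Table 1 gives more than 0.44 pb (Section A.5). By Table 2, this scan also keeps about half of the best information on $\lambda$.

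## 4 Conclusions

We have studied the Higgs couplings at a resonant $\mu^+\mu^-$ collider, with all partial widths free and unseen decays allowed. One combination of ${\cal O}_{\Phi2}$ and ${\cal O}_{\mu1}$ then escapes every inelastic channel, and also the measurement of the total width. Fixing the couplings to $10\%$ by counting $H\to\mu^+\mu^-$ events would take more than $5000~fb^{-1}$.

The interference with Bhabha scattering lowers this to $36~fb^{-1}$, or to $54~fb^{-1}$ with an ordinary uniform scan. It needs neither polarized beams nor a luminosity measurement. With $20~fb^{-1}$ it gives the scale of the couplings to $13\%$, and limits all unseen decays to a branching ratio of $31\%$.

Combinations with other colliders will remain more precise. The elastic channel gives the Higgs factory an absolute normalization of its own, against which those combinations can be tested.

## Appendix A: Amplitudes, line shape and statistical errors

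### A.1 $\mu^+\mu^-\to\mu^+\mu^-$

We neglect $m_\mu^2/s$ and the $Z$ width. We use $\rho=M_Z^2/s=0.5322$ and $s_W^2=0.231$, with $g_L=(s_W^2-\frac12)/(s_Wc_W)$ and $g_R=s_W/c_W$.

In units of $8\pi\alpha$, gauge boson exchange gives the amplitude $G_0$ of (6) for the helicity transitions $++\to++$ and $--\to--$. The four amplitudes with opposite initial helicities are, up to phases, $G_L$, $G_R$ and two equal to $G_s$:

$$
G_{L,R}=(1-\tau)\left[\frac1\tau+\frac{g_{L,R}^2}{\tau+\rho}-1-\frac{g_{L,R}^2}{1-\rho}\right],\qquad
G_s=\tau\left[1+\frac{g_Lg_R}{1-\rho}\right]. \tag{A.1}
$$

The spin-averaged cross section is $d\sigma/d\tau=\sum|{\cal M}|^2/(64\pi s)$. This gives (4) with

$$
Q=2G_0^2+G_L^2+G_R^2+2G_s^2 . \tag{A.2}
$$

For the coupling $-H\bar\mu(y_S+iy_P\gamma_5)\mu$, put $y^2=y_S^2+y_P^2$, so that $\Gamma_\mu=y^2m_H/(8\pi)$. The Higgs vertex has modulus $y\sqrt s$ for equal helicities and vanishes otherwise. In $++\to++$ and $--\to--$ the two vertices are complex conjugates. With $\gamma=\Gamma_H/2$,

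$$
{\cal M}_H=\frac{y^2s}{m_H^2-s-im_H\Gamma_H}=8\pi iB_\mu\,r,\qquad r=\frac{\gamma}{\gamma-i\hat x}, \tag{A.3}
$$

up to relative terms of order $\hat x/m_H$. The transitions $++\leftrightarrow--$ have the same modulus and no gauge contribution.

To fix the relative sign, we take $S=1+iT$ and choose phases so that the final state equals the initial one at $\theta=0$. Then ${\rm Im}\,{\cal M}_H>0$, as unitarity requires, and the attractive Coulomb amplitude is $+8\pi\alpha/\tau$. Therefore

$$
\frac{d\sigma}{d\tau}=\frac\pi s\Big[2\,|\alpha G_0+iB_\mu r|^2+2B_\mu^2|r|^2+\alpha^2\big(G_L^2+G_R^2+2G_s^2\big)\Big]. \tag{A.4}
$$

Expanding, using $|r|^2={\rm Re}\,r$, and averaging over $\hat x$ gives (7).

### A.2 The line shape

Soft ISR lowers the energy by $\omega$, with density $\beta\,\omega^{\beta-1}(2/m_H)^\beta$ [16]. Here

$$
\beta=\frac{2\alpha(0)}{\pi}\left(\ln\frac{s}{m_\mu^2}-1\right)=0.0611 .
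$$

The same convolution applies to the interference, provided the selection accepts photons with energies well above $\Gamma_H$ and $\Delta$ [8, 9, 17]. To see this, let the Higgs boson live for a time $T$. Since it is neutral, the soft photon state is $U_fU_i(-T)|0\rangle$, where $U_i$ and $U_f$ are the unitary operators generated by the incoming and outgoing currents. For the continuum the state is $U_fU_i(0)|0\rangle$. In their overlap $U_f$ cancels, leaving the Fourier transform of the ISR spectrum.

Write $r=\gamma\int_0^\infty dT\,e^{(i\hat x-\gamma)T}$. The ISR and Gaussian averages give

$$
A+iD=\gamma\,\Gamma(1+\beta)\int_0^\infty dT\left(\frac{im_HT}{2}\right)^{-\beta}e^{(ix-\gamma)T-\Delta^2T^2/2}. \tag{A.5}
$$

Another beam spectrum would only replace the Gaussian by its own characteristic function. Since only $T>0$ occurs, $A+iD$ is analytic in the upper half $x$ plane and vanishes at infinity. Thus $D(x)=\pi^{-1}{\rm P}\!\int dx'A(x')/(x-x')$, which proves (8).

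For the evaluation, set $z=(x+i\gamma)/(\sqrt2\Delta)=0.432k+0.543i$. Then

$$
A+iD=N e^{-i\pi\beta/2}\,\Psi(z),\qquad \Psi(z)=\int_0^\infty du\,u^{-\beta}e^{izu-u^2/4}, \tag{A.6}
$$

with $N=0.543\,\Gamma(1+\beta)(2\sqrt2\Delta/m_H)^\beta=0.2903$. An integration by parts gives

$$
\Psi''+2z\Psi'+2(1-\beta)\Psi=0 . \tag{A.7}
$$

The initial values are $\Psi(0)=2^{-\beta}\Gamma(\frac{1-\beta}2)=1.8083$ and $\Psi'(0)=i\,2^{1-\beta}\Gamma(1-\frac\beta2)=1.9527i$. The Taylor coefficients $d_n$ about any point $z_0$ obey

$$
(n+1)(n+2)\,d_{n+2}=-2z_0(n+1)\,d_{n+1}-2(n+1-\beta)\,d_n .
$$

Stepping from point to point gives the following values.

| $k$ | $\Psi$ | $d\Psi/dk$ |
|---|---|---|
| 0 | $1.1008$ | $0.3674i$ |
| 1 | $1.0004+0.3411i$ | $-0.1890+0.2912i$ |
| 2 | $0.7620+0.5529i$ | $-0.2649+0.1281i$ |
| 3 | $0.5096+0.6075i$ | $-0.2266-0.0075i$ |
| 4 | $0.3220+0.5640i$ | $-0.1479-0.0677i$ |
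| 5 | $0.2082+0.4900i$ | $-0.0844-0.0746i$ |
| 6 | $0.1442+0.4208i$ | $-0.0474-0.0624i$ |

As a check, the large-$z$ expansion of (A.6) gives $0.144+0.421i$ at $k=6$. Table 1 follows from these values, together with $\Psi(-z^*)=\Psi(z)^*$ and $\partial\Psi/\partial\ln\Gamma_H=0.543\,i\Psi'$.

### A.3 The information on $\lambda$

Consider Poisson counts with means $\nu$, and let $u=\partial\ln\nu/\partial\lambda$. With no other free parameter, the information is $\sum\nu u^2$. Applied to the Breit–Wigner term alone, this gives (5). With other free parameters, one minimizes the same sum after subtracting from $u$ a linear combination of their logarithmic derivatives.

Let $j$ label the energies and $b$ the angular bins, with continuum cross sections $\sigma_b$. By (7),

$$
\nu_{jb}=L_j\,\epsilon_b\,\sigma_b\,(1-\lambda\,\eta_bD_j),\qquad \eta=\frac{4B_\mu G_0}{\alpha Q}, \tag{A.8}
$$

where $B_\mu$ has its SM value. The correction in the bracket is at most about $1\%$, and we work to leading order in it. We have dropped the Breit–Wigner term, which changes $I$ by about $1\%$ or less for the three scans considered. The smooth change of the continuum over the scan is of order $10^{-4}$ and is calculable.

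With all $L_j$ and $\epsilon_b$ free, the information at $\epsilon_b=1$ is

$$
I=\min_{c_j,\,c'_b}\ \sum_{j,b}L_j\sigma_b\,\big(\eta_bD_j-c_j-c'_b\big)^2 . \tag{A.9}
$$

Let $\bar\eta$ be the mean of $\eta$ with weights $\sigma_b$. The product $(\eta_b-\bar\eta)(D_j-\langle D\rangle)$ differs from $\eta_bD_j$ by a term of the form $c_j+c'_b$. It is also orthogonal to every such term. It is therefore the residual at the minimum, and

$$
I=L\,{\rm Var}(D)\sum_b\sigma_b(\eta_b-\bar\eta)^2 .
$$

For fine bins this is (9) with (10).

This accuracy is attained by the estimator

$$
\hat\lambda=-\frac1I\sum_{\rm events}(\eta-\bar\eta)\,(D-\langle D\rangle). \tag{A.10}
$$

By (A.8), its mean is $\lambda$ and its variance is $1/I$ at leading order. To the same order, $\bar\eta$, $\langle D\rangle$ and $I$ can all be computed from the recorded events.

If instead nothing but $\lambda$ is free, $u$ is the sum of an interference part and a Breit–Wigner part. The triangle inequality and (5) give, for every scan,

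$$
\sqrt{I/L}\ \leq\ \max|D|\left[\frac{16\pi B_\mu^2}{s}\int\frac{G_0^2}{Q}\,d\tau\right]^{1/2}+\sqrt{0.0045~fb}
=(0.956+0.067)\sqrt{fb}. \tag{A.11}
$$

### A.4 The angular integrals

The acceptance is $0.007596<\tau<0.992404$. Equations (6), (A.1) and (A.2) give:

| $\tau$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\tau^2Q$ | 4 | 3.040 | 2.347 | 1.882 | 1.594 | 1.431 | 1.350 | 1.315 | 1.303 | 1.303 | 1.318 |
| $G_0^2/Q$ | .250 | .294 | .348 | .406 | .453 | .482 | .492 | .488 | .479 | .467 | .452 |

Simpson's rule, with the two excluded end intervals subtracted, gives

$$
\int\frac{G_0^2}{Q}\,d\tau=0.4264-0.0054=0.421,\qquad \int\frac{d\tau}{Q}=0.2463-0.0057=0.241 .
$$

The integral of $G_0$ is elementary and equals $4.872-0.363=4.509$.

For $Q$, we integrate the singular part $4/\tau^2-10.995/\tau$ exactly and the smooth remainder by Simpson's rule. This gives $522.6-53.6+11.4=480$.

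Thus $J=0.421-0.042=0.379$. The prefactor in (9) is $16\pi B_\mu^2/s=59.5$ fb.

### A.5 The total width

For a channel with signal $S_F(x)=S_F(0)A(x)/A(0)$ and background $C_F$, let $W_F=S_F^2/(S_F+C_F)$. Let $w_j$ be the luminosity fractions. With the mass and the normalizations free, the rule of Section A.3 gives

$$
\frac{I_\Gamma}{L}=\min_{c,\,n_F}\sum_jw_j\,\psi(x_j),\qquad \psi=\sum_FW_F\,(p-cq-n_F)^2 . \tag{A.12}
$$

The minimum is $M_{pp}-M_{pq}^2/M_{qq}$. Here

$$
M_{pq}=\sum_{F,j}w_jW_F(x_j)\,(p_j-\bar p_F)(q_j-\bar q_F),
$$

the bars are means with weights $w_jW_F$, and $M_{pp}$, $M_{qq}$ are defined in the same way.

From Table 1, $(M_{pp},M_{pq},M_{qq})$ equals $(0.262,\,0.027,\,0.399)$ pb for the uniform scan and $(0.430,\,0.003,\,0.128)$ pb for the three energies. This gives Table 3.

For any fixed $c$ and $n_F$, (A.12) implies $I_\Gamma/L\leq\max_j\psi(x_j)$, whatever the weights. This is the standard bound of optimal design theory [18]. Take $c=0.15$, $n_{WW}=-0.135$ and $n_{b\bar b}=-0.315$. The values of $\psi$ in pb for $k=-6,\dots,6$ are

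$$
0.37,\ 0.43,\ 0.35,\ 0.14,\ 0.04,\ 0.28,\ 0.43,\ 0.21,\ 0.05,\ 0.23,\ 0.43,\ 0.44,\ 0.34 .
$$

This establishes the bound of Section 3.1 for these energies. Interpolation indicates about 0.45 pb if intermediate energies are allowed.

Finally, at fixed $\Gamma_\mu$ the two-energy elastic signal is proportional to ${\rm Im}\,\Psi$ at $k=3$. The table in Section A.2 gives $-0.47$ for its logarithmic derivative with respect to $\Gamma_H$. A shift of $m_H$ changes the signal by about $2\%$ per MeV. Errors of $5\%$ on the width and 0.15 MeV on the mass therefore contribute $0.024$ and $0.003$ to $\delta\lambda$.

## References

[1] V. Barger, M.S. Berger, J.F. Gunion and T. Han, Phys. Rep. **286** (1997) 1, hep-ph/9602415.

[2] G.J. Gounaris and F.M. Renard, *Tests of Higgs Boson Couplings at a $\mu^+\mu^-$ Collider*, hep-ph/9811413.

[3] T. Han and Z. Liu, Phys. Rev. **D87** (2013) 033007, arXiv:1210.7803.

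[4] M. Greco, T. Han and Z. Liu, Phys. Lett. **B763** (2016) 409, arXiv:1607.03210, Tables 1 and 2.

[5] J. de Blas, J. Gu and Z. Liu, Phys. Rev. **D106** (2022) 073007, arXiv:2203.04324.

[6] J. de Blas *et al.*, *The physics case of a 3 TeV muon collider stage*, arXiv:2203.07261.

[7] L.V. Dudko, arXiv:2607.16904.

[8] Ya.I. Azimov, A.I. Vainshtein, L.N. Lipatov and V.A. Khoze, JETP Lett. **21** (1975) 172.

[9] V.V. Anashin *et al.* (KEDR), Phys. Lett. **B685** (2010) 134, arXiv:0912.1082.

[10] J. Kalinowski, R. Rückl, H. Spiesberger and P.M. Zerwas, Phys. Lett. **B406** (1997) 314.

[11] R. Capdevilla, D. Curtin, Y. Kahn and G. Krnjaic, arXiv:2101.10334.

[12] L.J. Dixon and Y. Li, Phys. Rev. Lett. **111** (2013) 111802.

[13] J.L. Feng, J.F. Gunion and T. Han, hep-ph/9711414.

[14] P. Li, Z. Liu and K.-F. Lyu, arXiv:2401.08756.

[15] R. Casalbuoni *et al.*, *Analysis of Narrow s-channel Resonances at Lepton Colliders*, hep-ph/9904268.

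[16] E.A. Kuraev and V.S. Fadin, Sov. J. Nucl. Phys. **41** (1985) 466.

[17] V.S. Fadin, V.A. Khoze and A.D. Martin, Phys. Rev. **D49** (1994) 2247.

[18] G. Elfving, Ann. Math. Statist. **23** (1952) 255.
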